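\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\med}{med}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
\title[Kink-wave asymptotics for the Hunter-Saxton equation]
{A short proof of the kink-wave asymptotics for conservative solutions to the Hunter-Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Liu and Wong proved that every conservative solution to the Hunter-Saxton equation is asymptotic, in $L^\infty(\R)$ and $\dot H^1(\R)$, to the kink-wave with the same total energy. We give a short proof of their theorem, starting from the definition of a conservative solution. The difference between the solution and the kink-wave is the median of three explicit numbers, which bounds it in $L^\infty(\R)$ at every nonzero time. An exact identity then expresses the squared $\dot H^1(\R)$ error plus the singular energy through two values of this difference. The known error estimates and pointwise limits follow quickly, and we obtain the sharp decay rate of the singular energy under the same tail conditions.
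\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the large time behavior of the Hunter-Saxton equation
\[
u_t+uu_x=\frac12\int_{-\infty}^x u_y^2(y,t)\di y,\qquad x,\,t\in\R,
\]
a model for orientation waves in nematic liquid crystals \cite{HS}. The energy density $u_x^2$ may concentrate in finite time. A conservative solution retains the concentrated energy in a measure $\mu(t)$, and the pair $(u,\mu)$ solves
\begin{align}
&u_t+uu_x=\tfrac12F,\qquad F(x,t):=\mu(t)((-\infty,x]),\label{eq:g1}\\
&\mu_t+(u\mu)_x=0,\label{eq:g2}\\
&\di\mu_{ac}(t)=u_x^2(x,t)\di x.\label{eq:g3}
\end{align}
Here $\mu=\mu_{ac}+\mu_s$ is the Lebesgue decomposition. The phase space is the following.

\begin{definition}
A pair $(u,\mu)$ belongs to $\mathcal D$ if $u\in C_b(\R)$, $u_x\in L^2(\R)$, and $\mu$ is a finite nonnegative Radon measure on $\R$ with $\di\mu_{ac}=u_x^2\di x$.
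\end{definition}

For existence, uniqueness and stability of conservative solutions, see \cite{BHR,BZZ,CGH,GLW22,GH}. Given initial data $(\bar u,\bar\mu)\in\mathcal D$, we write
\[
E:=\bar\mu(\R),\qquad M:=\|\bar u\|_{L^\infty},\qquad v(x):=\max\{0,\min\{x,E\}\},
\]
and for $t\ne0$ we define the \emph{kink-wave} and the \emph{error} by
\[
K(x,t):=\frac t2\,v\left(\frac{4x}{t^2}\right),\qquad e(x,t):=u(x,t)-K(x,t).
\]
Convergence to a kink-wave was conjectured by Hunter and Saxton \cite{HS}. Hunter and Zheng \cite{HZ} proved it in $\dot H^1$ for dissipative solutions with compactly supported BV initial slope. For conservative solutions with arbitrary data in $\mathcal D$ it is the main theorem of Gao, Liu and Wong \cite{GLW23}, and our purpose is to give a simpler proof of that theorem.

\begin{theorem}[{\cite[Theorem 1.2]{GLW23}}]\label{thm:main}
Every conservative solution $(u,\mu)$ with initial data $(\bar u,\bar\mu)\in\mathcal D$ (see Definition~\ref{def:weak}) satisfies
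\begin{equation}\label{eq:v}
\lim_{t\to\pm\infty}\frac2t\,u\left(\frac{t^2}4x,t\right)=v(x)\quad\text{for all }x\in\R,
\end{equation}
and, as $t\to\pm\infty$,
\begin{equation}\label{eq:main}
\|e(\cdot,t)\|_{L^\infty(\R)}=o(|t|),\qquad \|e_x(\cdot,t)\|_{L^2(\R)}\to0,\qquad \mu_s(t)(\R)\to0.
\end{equation}
\end{theorem}

The proof in \cite{GLW23} starts from the explicit solution formula and the uniqueness theorem of \cite{GLW22}. It finds the limit of a pseudo-inverse of the rescaled characteristics by contradiction arguments in four cases, and then studies the labels at the two corners of the kink \cite[Lemmas 2.4 and 2.6]{GLW23}. Each norm is then estimated on three regions. The $\dot H^1$ estimate also needs a Lagrangian change of variables that may degenerate. Gao and Liu \cite{GL} recently extended the theorem to $\lambda$-dissipative solutions of the two-component system. The strategy described in their introduction has the same order: first the rescaled limit from explicit characteristics, then the expansions.

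We work instead at one fixed time, and never locate the characteristic through a given point. Set
\begin{equation}\label{eq:omega}
\omega_\pm(t):=M+\inf_{R\ge0}\max\left\{\frac{2R}{|t|},\ \frac{|t|}2\,\bar\mu(\{x:\pm x>R\})\right\}.
\end{equation}
The choice $R=|t|$ shows that $\omega_\pm(t)=o(|t|)$, so Theorem~\ref{thm:main} is contained in the following estimates.

\begin{theorem}[Estimates at a fixed time]\label{thm:fixed}
For every conservative solution and every $t\neq0$,
\begin{align}
\|e(\cdot,t)\|_{L^\infty(\R)}&\le\max\{\omega_-(t),\omega_+(t)\},\label{eq:sup}\\
\|e_x(\cdot,t)\|_{L^2(\R)}^2+\mu_s(t)(\R)&=\frac4t\left[e(0,t)-e\left(\frac{Et^2}4,t\right)\right]\le\frac8{|t|}\|e(\cdot,t)\|_{L^\infty(\R)}.\label{eq:id}
\end{align}
\end{theorem}

The bound \eqref{eq:sup} comes from writing $K$ as a median. The identity \eqref{eq:id} comes from expanding a square. The same square is expanded in \cite[Section 2.2]{GLW23}, on the middle region and in Lagrangian variables, where it leads to an inequality. On the whole line and with $\mu_s$ included, it requires only conservation of the total energy.

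If the solution formula is taken as known, as it is in \cite{GLW23}, then Section~\ref{sec:proof} is the entire proof. So that no difficulty is left in a citation, we also derive this formula from the weak formulation, in about a page. The proof of Theorem~\ref{thm:main} therefore uses no earlier theorem on the Hunter-Saxton equation.

Other choices of $R$ in \eqref{eq:omega} give rates. For $\theta_1,\theta_2\in[0,1)$, consider the tail conditions
\begin{align}
\bar\mu((-\infty,-r^{1+\theta_1}))&=O(r^{\theta_1-1})\quad\text{as }r\to+\infty,\tag{L1}\label{L1}\\
\bar\mu((r^{1+\theta_2},+\infty))&=O(r^{\theta_2-1})\quad\text{as }r\to+\infty.\tag{R1}\label{R1}
\end{align}
A compactly supported $\bar\mu$ satisfies both with $\theta_1=\theta_2=0$.

\begin{theorem}[Error estimates]\label{thm:rates}
As $t\to\pm\infty$, we have
\[
\|e(\cdot,t)\|_{L^\infty(J)}=O(|t|^\theta),\qquad \|e_x(\cdot,t)\|_{L^2(J)}=O\big(|t|^{\frac{\theta-1}2}\big)
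\]
in each of the following cases:
\begin{enumerate}[(i)]
\item \eqref{L1} holds, $J=(-\infty,0)$ and $\theta=\theta_1$;
\item \eqref{R1} holds, $J=(Et^2/4,+\infty)$ and $\theta=\theta_2$;
\item both conditions hold, $J=\R$ and $\theta=\max\{\theta_1,\theta_2\}$.
\end{enumerate}
In case (iii) we also have
\begin{equation}\label{eq:singrate}
\mu_s(t)(\R)=O(|t|^{\theta-1}).
\end{equation}
\end{theorem}

The rates for $e$ are those of \cite[Theorem 1.6]{GLW23}. The rate given there for the singular part is $O(|t|^{(\theta-1)/2})$. In \cite[Remark 3.6]{GLW23} it is improved to $o(|t|^{-2})$ for compactly supported $\bar\mu$, and an improvement for general data is conjectured. Estimate \eqref{eq:singrate} provides one, and it is sharp under \eqref{L1} and \eqref{R1}; see Remark~\ref{rem:sharp}.

The pointwise limits in \cite{GLW23} also have a short proof. Their various cases can be stated together.

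\begin{theorem}[{Pointwise behavior, \cite[Theorem 1.7]{GLW23}}]\label{thm:point}
Let $E>0$, and suppose that for some $\theta\in[0,1)$ and $A\in[0,\infty)$,
\begin{equation}\label{L2}
\lim_{r\to+\infty}r^{1-\theta}\bar\mu((-\infty,-r^{1+\theta}))=A.\tag{L2}
\end{equation}
Then for each $x\in\R$, as $t\to+\infty$,
\begin{enumerate}[(i)]
\item $u(x,t)\to\sqrt{\bar u(-\infty)^2+A}$, if $\theta=0$ and the limit $\bar u(-\infty)$ exists;
\item $t^{-\theta}u(x,t)\to2(A/4)^{\frac{1+\theta}2}$, if $\theta>0$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:main} contains the complete proofs of Theorems~\ref{thm:main} and~\ref{thm:fixed}. The later sections are complements: Section~\ref{sec:rates} proves Theorems~\ref{thm:rates} and~\ref{thm:point}, and Section~\ref{sec:sym} treats the symmetric form of the equation.

\section{Convergence to the kink-wave in $L^\infty(\R)$ and $\dot H^1(\R)$}\label{sec:main}

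\subsection{Preliminaries}

We use the notion of solution from \cite{GLW22,GLW23}.

\begin{definition}[Conservative solutions]\label{def:weak}
A conservative solution with initial data $(\bar u,\bar\mu)$ is a family $(u(\cdot,t),\mu(t))\in\mathcal D$, $t\in\R$, equal to $(\bar u,\bar\mu)$ at $t=0$, such that
\begin{enumerate}[(i)]
\item $u\in C(\R;C_b(\R))\cap C^{1/2}_{loc}(\R^2)$, $u_t\in L^2_{loc}(\R^2)$, and $t\mapsto\mu(t)$ is weakly continuous;
\item $\mu_s(t)=0$ for a.e.\ $t$;
\item \eqref{eq:g1} and \eqref{eq:g2} hold in the sense of distributions on $\R^2$.
\end{enumerate}
\end{definition}

By (i), $u$ and $\mu(t)(\R)$ are bounded on bounded time intervals. Cutting off in $t$ and $x$, we thus obtain from \eqref{eq:g2} that
\begin{equation}\label{eq:test}
\left[\int_\R\phi(\cdot,t)\di\mu(t)\right]_{t=t_0}^{t=t_1}=\int_{t_0}^{t_1}\!\!\int_\R(\phi_t+u\phi_x)\di\mu(t)\di t
\end{equation}
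for all $t_0,t_1$ and all smooth bounded $\phi$ with bounded gradient. Taking $\phi=1$ gives
\begin{equation}\label{eq:energy}
\|u_x(\cdot,t)\|_{L^2}^2+\mu_s(t)(\R)=\mu(t)(\R)=E.
\end{equation}
Also, by \eqref{eq:g3} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
|u(b,t)-u(a,t)|^2\le(b-a)\,\mu(t)((a,b))\quad\text{for }a<b.
\end{equation}

The next proposition is the known solution formula; see \cite{GLW22} and the earlier versions in \cite{BHR,BZZ}. As in \cite{BZZ,CGH}, we follow the quantiles of the energy measure. Step~1 is a finite speed of propagation argument for the familiar principle that quantiles move with the flow. Step~2 is Dafermos' device of averaging over a thin strip beside a characteristic \cite{D06,D11}.

\begin{proposition}\label{prop:formula}
Let $(u,\mu)$ be a conservative solution, let $x,t\in\R$, and put $m:=F(x,t)$. There is $\xi\in\R$ such that, with $w:=\bar u(\xi)$,
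\begin{equation}\label{eq:formula}
x=\xi+tw+\frac{t^2}4m,\qquad u(x,t)=w+\frac t2m,\qquad
\bar\mu((-\infty,\xi))\le m\le\bar\mu((-\infty,\xi]).
\end{equation}
\end{proposition}

\begin{proof}
If $E=0$, then $u$ is constant by \eqref{eq:energy} and \eqref{eq:g1}, and the claim is clear. Let $E>0$. For $0<k<E$ define the quantile $y_k(t):=\min\{x:F(x,t)\ge k\}$, so that $y_k(t)\le x$ if and only if $F(x,t)\ge k$.

\smallskip
\noindent\textbf{Step 1 ($y_k$ is a characteristic).}
Fix $t_0$ and $\ve>0$, and put $x_0:=y_k(t_0)$ and $c:=u(x_0,t_0)$. In \eqref{eq:test} take $\phi=\psi(x-(c\pm\ve)(t-t_0))$, where $\psi$ is smooth and nonincreasing, equals $1$ on $(-\infty,a]$, and vanishes on $[a+\delta,+\infty)$. Then $\phi_t+u\phi_x=(u-c\mp\ve)\psi'$. By continuity of $u$, there is $\eta>0$ such that this is nonnegative for the upper sign and nonpositive for the lower sign, whenever $|a-x_0|,\delta,|t-t_0|<\eta$. Letting $\delta\to0$, we get
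\[
F(a+ch-\ve|h|,t_0+h)\le F(a,t_0)\le F(a+ch+\ve|h|,t_0+h)\quad\text{for }|a-x_0|,\,|h|<\eta.
\]
Use the second inequality with $a=x_0$, where $F(a,t_0)\ge k$, and the first with $a\uparrow x_0$, where $F(a,t_0)<k$. This gives $|y_k(t_0+h)-x_0-ch|\le\ve|h|$. Hence $y_k'(t)=u(y_k(t),t)$ for all $t$.

\smallskip
\noindent\textbf{Step 2 ($y_k$ is a parabola).}
Let $U^\delta(x,t):=\frac1\delta\int_x^{x+\delta}u(z,t)\di z$. By \eqref{eq:g1} and the weak continuity of $\mu$, both distributional derivatives of $U^\delta$ are continuous. So $U^\delta\in C^1(\R^2)$, and \eqref{eq:g1} gives
\[
U^\delta_t+uU^\delta_x=\frac1{2\delta}\int_x^{x+\delta}F(z,t)\di z-\frac{|u(x+\delta,t)-u(x,t)|^2}{2\delta}.
\]
At $x=y_k(t)$ the left side is $\frac{\di}{\di t}U^\delta(y_k(t),t)$. By \eqref{eq:CS}, the right side has absolute value at most $E/2$. As $\delta\to0$, it tends to $\frac12F(y_k(t),t)=\frac k2$ whenever $\mu(t)$ has no atoms, hence for a.e.\ $t$. Dominated convergence and Step~1 yield, for all $t$,
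\begin{equation}\label{eq:parabola}
u(y_k(t),t)=\bar u(y_k(0))+\frac t2k,\qquad y_k(t)=y_k(0)+t\,\bar u(y_k(0))+\frac{t^2}4k.
\end{equation}

\noindent\textbf{Step 3 (arbitrary points).}
Fix $x$, $t$ and $m=F(x,t)$. The set
\[
I(s):=\{z\in\R:\ \mu(s)((-\infty,z))\le m\le\mu(s)((-\infty,z])\}
\]
is the closed interval with endpoints $\lim_{k\uparrow m}y_k(s)$ and $\lim_{k\downarrow m}y_k(s)$, where the first means $-\infty$ if $m=0$ and the second means $+\infty$ if $m=E$. Its interior has no $\mu(s)$-mass, so $u(\cdot,s)$ is constant on it by \eqref{eq:CS}. Since $x\in I(t)\ne\R$, the interval $I(t)$ has a finite endpoint. Now let $k\to m$ in \eqref{eq:parabola}, using that $\bar u$ is bounded and continuous. Infinite endpoints are the same at times $0$ and $t$. Each finite endpoint moves by $tw+t^2m/4$, where $w$ is the value of $\bar u$ on $I(0)$, and $u(\cdot,t)$ equals $w+tm/2$ there. Thus $I(t)=I(0)+tw+t^2m/4$, and $\xi:=x-tw-t^2m/4\in I(0)$ satisfies \eqref{eq:formula}.
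\end{proof}

\subsection{Proof of the asymptotic expansions}\label{sec:proof}

The pair $(-u(\cdot,-t),\mu(-t))$ is a conservative solution with the same $\bar\mu$ and $M$, and $K$ is odd in $t$. From now on we may therefore assume $t>0$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\textbf{Proof of \eqref{eq:sup}.}
Let $\med$ denote the middle one of three real numbers. Then $K=\med\{0,2x/t,Et/2\}$, and so by \eqref{eq:formula},
\[
e=\med\left\{u,\ u-\frac{2x}t,\ u-\frac{Et}2\right\}
=\med\left\{w+\frac t2m,\ -w-\frac{2\xi}t,\ w-\frac t2(E-m)\right\}.
\]
Deleting $w$ changes each entry, and hence the median, by at most $M$. What remains is
\[
\med\left\{\frac t2m,\ -\frac{2\xi}t,\ -\frac t2(E-m)\right\}=
\begin{cases}
\min\{2|\xi|/t,\ tm/2\},&\xi\le0,\\
-\min\{2\xi/t,\ t(E-m)/2\},&\xi\ge0.
\end{cases}
\]
Let $R\ge0$. If $|\xi|\le R$, the first entry of each minimum is at most $2R/t$. Otherwise \eqref{eq:formula} bounds the second entry: $m\le\bar\mu((-\infty,-R))$ if $\xi<-R$, and $E-m\le\bar\mu((R,+\infty))$ if $\xi>R$. Therefore
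\begin{equation}\label{eq:twosided}
-\omega_+(t)\le e(x,t)\le\omega_-(t)\quad\text{for all }x\in\R.
\end{equation}

\noindent\textbf{Proof of \eqref{eq:id}.}
Put $L:=Et^2/4$. The slope $K_x$ equals $2/t$ on $(0,L)$ and vanishes outside $[0,L]$, so $\|K_x\|_{L^2}^2=E$. Expanding the square and using \eqref{eq:energy}, we find
\[
\|u_x-K_x\|_{L^2}^2+\mu_s(t)(\R)=2E-\frac4t\,[u(L,t)-u(0,t)]=\frac4t\,[e(0,t)-e(L,t)],
\]
because $K(0,t)=0$ and $K(L,t)=Et/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $R=t$ in \eqref{eq:omega}, we see from \eqref{eq:sup} that
\[
\|e(\cdot,t)\|_{L^\infty}\le M+2+\frac t2\,\bar\mu(\{|x|>t\})=o(t).
\]
The other two limits in \eqref{eq:main} now follow from \eqref{eq:id}. Finally, $\frac2tu(\frac{t^2}4x,t)-v(x)=\frac2te(\frac{t^2}4x,t)$, so \eqref{eq:v} holds, uniformly in $x$.
\end{proof}

\section{Error estimates and pointwise limits}\label{sec:rates}

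\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Choose $R=t^{1+\theta_1}$ or $R=t^{1+\theta_2}$ in \eqref{eq:omega}. Then \eqref{L1} gives $\omega_-=O(t^{\theta_1})$, and \eqref{R1} gives $\omega_+=O(t^{\theta_2})$. Case (iii) and \eqref{eq:singrate} follow from Theorem~\ref{thm:fixed}.

For $x\le0$ we have $e=w+\frac t2F(x,t)\ge-M$. So \eqref{eq:twosided} gives $|e|\le\omega_-$ there, and
\[
\|e_x\|^2_{L^2((-\infty,0))}\le F(0,t)\le\frac2t(\omega_-+M).
\]
For $x\ge L=Et^2/4$ we have $e=w-\frac t2(E-F(x,t))\le M$. So $|e|\le\omega_+$ there, and
\[
\|e_x\|^2_{L^2((L,+\infty))}\le E-F(L,t)\le\frac2t(\omega_++M).
\]
This proves cases (i) and (ii).
\end{proof}

\begin{remark}[Sharpness of \eqref{eq:singrate}]\label{rem:sharp}
Fix $\theta\in[0,1)$, and let $t_n:=4^n$ and $J_n:=[t_n^{1+\theta},2t_n^{1+\theta}]$ for $n\ge1$. On $J_n$ let $\bar u$ be a sawtooth with slopes $\pm2/t_n$ and finitely many teeth of height at most $1$, vanishing at both endpoints. Let $\bar u=0$ elsewhere and $\di\bar\mu=\bar u_x^2\di x$. Then $\bar\mu(J_n)=4t_n^{\theta-1}$, so $(\bar u,\bar\mu)\in\mathcal D$, and \eqref{L1} and \eqref{R1} hold with $\theta_1=\theta_2=\theta$. A conservative solution exists for all data in $\mathcal D$ by \cite[Theorem 1.1]{GLW22}.

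On each descending piece in $J_n$, the function $\xi+t_n\bar u(\xi)+t_n^2F(\xi,0)/4$ has derivative $(1+t_n\bar u_x/2)^2=0$. By \eqref{eq:parabola}, all quantiles starting in that piece meet at time $t_n$, so its energy is concentrated in an atom. These pieces carry half of $\bar\mu(J_n)$. Hence $\mu_s(t_n)(\R)\ge2t_n^{\theta-1}$ for every $n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Fix $x$. Let $\xi,w,m$ be as in \eqref{eq:formula}, now regarded as functions of $t$, and write $u=u(x,t)$ and $r:=x-\xi$. Then
\begin{equation}\label{eq:factor}
u-w=\frac{tm}2,\qquad u+w=\frac{2r}t,\qquad\text{and hence}\qquad u^2=w^2+mr,\quad u\ge\frac rt.
\end{equation}
Let $\ell:=\inf\operatorname{supp}\bar\mu\in[-\infty,+\infty)$. For fixed $z>\ell$, the inequality $\xi\ge z$ would give $x\ge z-Mt+\frac{t^2}4\bar\mu((-\infty,z))$, which fails for large $t$. Thus $\limsup_{t\to+\infty}\xi\le\ell$. In particular, $r$ is bounded below for large $t$, and $\liminf_{t\to+\infty}u\ge0$.

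\smallskip
\noindent\textbf{Case 1 ($\ell>-\infty$).}
Here $A=0$ and $\bar u$ is constant on $(-\infty,\ell]$, so $w\to\bar u(-\infty)$. For large $t$, either $\xi<\ell$ and $m=0$, or $\xi\in[\ell,\ell+1]$ and $m=4(r-tw)/t^2=O(1/t)$. Hence $mr\to0$, and $u\to|\bar u(-\infty)|$ by \eqref{eq:factor}. This gives both (i) and (ii).

\smallskip
\noindent\textbf{Case 2 ($\ell=-\infty$).}
Here $\xi\to-\infty$. Put $\beta:=\frac{1-\theta}{1+\theta}$. Since $\bar\mu((-\infty,\xi))\le m\le\bar\mu((-\infty,\xi+1))$, condition \eqref{L2} gives $mr^\beta\to A$. If $\theta=0$, then (i) follows from \eqref{eq:factor}. If $\theta>0$, the numbers $a:=t^{-\theta}(u-w)$ and $b:=t^{-\theta}(u+w)$ are nonnegative for large $t$, and $a-b\to0$. Both $t^{-\theta}u$ and $(ab^\beta)^{1/(1+\beta)}$ lie between $a$ and $b$. By \eqref{eq:factor},
\[
(ab^\beta)^{\frac1{1+\beta}}=2\left(\frac{mr^\beta}4\right)^{\frac{1+\theta}2}\to2\left(\frac A4\right)^{\frac{1+\theta}2},
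\]
which proves (ii).
\end{proof}

\section{The symmetric form of the Hunter-Saxton equation}\label{sec:sym}

Suppose that $(\tilde u,\tilde\mu)$ is a conservative solution, with data $(\bar u,\bar\mu)$, of the system in which \eqref{eq:g1} is replaced by
\[
\tilde u_t+\tilde u\tilde u_x=\frac14\left(\int_{-\infty}^x-\int_x^{+\infty}\right)\di\tilde\mu(t).
\]
The total energy is again $E$, so the right side equals $\frac12\tilde\mu(t)((-\infty,x])-\frac E4$ almost everywhere. Hence $u(x,t):=\tilde u(x-Et^2/8,t)+Et/4$, together with the translate of $\tilde\mu(t)$ by $Et^2/8$, is a conservative solution of \eqref{eq:g1}--\eqref{eq:g3} with the same data. Theorems~\ref{thm:main}--\ref{thm:rates} therefore hold for $\tilde u$, with the profile $v(x+E/2)-E/2$ in place of $v(x)$ and the corners $-Et^2/8$, $Et^2/8$ in place of $0$, $Et^2/4$. We also recover the pointwise limit for this form.

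\begin{theorem}[{\cite[Theorem 1.9]{GLW23}}]
Let $E>0$, and let $\xi^*$ be a median of $\bar\mu$, that is, $\bar\mu((-\infty,\xi^*))\le E/2\le\bar\mu((-\infty,\xi^*])$. Then $\tilde u(x,t)\to-\bar u(\xi^*)$ as $t\to+\infty$, for each $x\in\R$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:formula}, applied at the point $x+Et^2/8$, gives
\[
x=\xi+tw+\frac{t^2}4\left(m-\frac E2\right),\qquad \tilde u(x,t)=-w+\frac{2(x-\xi)}t.
\]
If $\xi\to\pm\infty$ along a sequence of times tending to $+\infty$, then $m-E/2\to\pm E/2$, which contradicts the first equation. So $\xi$ is bounded for large $t$, and the same equation gives $m\to E/2$. By the inequalities in \eqref{eq:formula}, every limit point of $\xi$ is a median of $\bar\mu$. By \eqref{eq:CS}, $\bar u$ takes the same value at all medians. Hence $w\to\bar u(\xi^*)$, and the second equation gives the result.
\end{proof}

\end{document}
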